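\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\title[A short proof of Fujita's volume theorem]{A short proof of Fujita's
theorem on the volumes of K\"ahler-Einstein Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Fujita proved that a K\"ahler-Einstein Fano manifold of dimension $n$ has
anti-canonical volume at most $(n+1)^n$, and that only the projective space
attains this value. We give a short proof of both statements by classical
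methods. A determinant and the maximum principle bound the Hilbert polynomial
by that of the projective space. Its leading coefficient gives the inequality.
In the case of equality, its third coefficient forces the holomorphic
sectional curvature to be constant.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

A \emph{Fano manifold} is a complex projective manifold $X$ with $-K_X$ ample,
and its \emph{volume} is the number $((-K_X)^{\cdot n})$, where $n=\dim X$.
The projective space $\pr^n$ has volume $(n+1)^n$. From dimension four on,
larger volumes occur (see \cite[\S 1]{Fuj}). Berman and Berndtsson expected
that a K\"ahler-Einstein metric rules this out, and they proved it when $X$ has
a $\G_m$-action with finitely many fixed points \cite{BB}. Fujita settled the
general case, including the case of equality. Our aim is to give a simpler
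proof of his theorem.

\begin{thm}[{Main Theorem, \cite[Theorem 1.1]{Fuj}}]\label{mainthm}
If a Fano manifold $X$ of dimension $n$ carries a K\"ahler-Einstein metric,
then $((-K_X)^{\cdot n})\leq(n+1)^n$, with equality exactly when
$X\simeq\pr^n$.
\end{thm}

Fujita derives the inequality from Berman's theorem on the Ding functional,
through a sequence of test configurations. In the case of equality he computes
a Seshadri constant by a cohomological criterion for ampleness. He then applies
the characterization of $\pr^n$ by rational curves \cite{CMSB, Keb}.

Three recent papers take other routes. Lyu and Zhang \cite{LZ} obtain the
inequality from the slope semistability of the tangent bundle and its symmetric
powers, by a method with a precursor in work of Ran \cite{Ran}. For the case of
maximal volume they return to Fujita's computation of the Seshadri constant,
and they conclude by \cite{BS}, which rests on \cite{CMSB}. Datar and Seshadri
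\cite{DS} obtain the inequality from a Wronskian in a jet bundle and the
maximum principle. For a K\"ahler-Einstein manifold of maximal volume they
quote Theorem \ref{mainthm} itself. Xiao and Zhou \cite{XZ} prove both parts by
analysis. They estimate the Green function of a shifted Laplacian near its
pole, build from it a vector field satisfying a delicate divergence inequality,
and study the flow of that field.

The point of this article is that the case of equality needs none of this extra
machinery. Both parts of Theorem \ref{mainthm} can be read off from the
following estimate, whose proof takes about a page.

\begin{thm}[{=Theorem \ref{bound_thm}}]\label{bound_intro_thm}
For $X$ as in Theorem \ref{mainthm} and every $k\in\Z_{>0}$,
\[
h^0(X,-kK_X)\leq h^0(\pr^n,-kK_{\pr^n}).
\]
\end{thm}

For large $k$ both sides are polynomials in $k$, and their leading coefficients
give the volume bound. If the volumes agree, then so do the coefficients of
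$k^{n-1}$, and the coefficients of $k^{n-2}$ show that the Chern number
$c_1^{n-2}c_2$ of $X$ is \emph{at most} that of $\pr^n$. A curvature identity of
Chen and Ogiue \cite{CO} shows that it is \emph{at least} that of $\pr^n$, with
equality only for constant holomorphic sectional curvature. So $X$ is a complex
space form, and hence is $\pr^n$.

This deduction of the case of equality is, to our knowledge, new. Theorem
\ref{bound_intro_thm} is not: it was conjectured by Zhang \cite{Zha} and proved
in \cite{LZ}. Our proof of it joins the Wronskian and maximum principle argument
of \cite{DS} to the exact count of monomials of \cite{Zha, LZ}. We shorten the
former by differentiating one determinant along the diagonal of $X^N$, which
removes the jet bundles and their filtrations.

Beyond basic Hermitian geometry and Chern-Weil theory, we quote three textbook
results: Serre vanishing, the Hirzebruch-Riemann-Roch formula, and the
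classification of complex space forms. We use no stability notion, Seshadri
constant, rational curve or Green function. We treat only the smooth
K\"ahler-Einstein setting of Theorem \ref{mainthm}; each of
\cite{Fuj, LZ, DS, XZ} also contains results under weaker hypotheses.

Section \ref{prelim_section} fixes notation and proves the two classical
curvature lemmas that we need. Section \ref{hilbert_section} bounds the Hilbert
function and expands it to the third term. Section \ref{proof_section} compares
the bound with the expansion.

All manifolds are connected. We write $T_X$ and $\Omega_X$ for the holomorphic
tangent and cotangent bundles, and $c_i$ for $c_i(T_X)$. The \emph{degree}
$|\alpha|$ of a multi-index $\alpha\in\Z_{\geq 0}^n$ is the sum of its entries.

\section{Preliminaries}\label{prelim_section}

From now on, $X$ is a Fano manifold of dimension $n$ with a K\"ahler-Einstein
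metric $\omega$. The Einstein constant is positive because $-K_X$ is ample, so
we may rescale to get $\Ric(\omega)=\omega$. Then $\omega/2\pi$ represents
$c_1$, and we put
\[
V:=((-K_X)^{\cdot n})=\int_X\Bigl(\frac{\omega}{2\pi}\Bigr)^n.
\]

\subsection{The curvature tensor}\label{curvature_section}

Let $e_1,\dots,e_n$ be a unitary frame of $T_X$ at a point, with dual frame
$\theta^1,\dots,\theta^n$, so that
$\omega=\sqrt{-1}\sum_a\theta^a\wedge\bar{\theta}^a$. Write the curvature
matrix $\Theta$ of the Chern connection of $T_X$ as
\[
\Theta_{ij}=\sum_{a,b}R_{i\bar{j}a\bar{b}}\,\theta^a\wedge\bar{\theta}^b.
\]
The Hermitian, K\"ahler and Einstein conditions give
\begin{equation}\label{sym_eq}
\overline{R_{i\bar{j}a\bar{b}}}=R_{j\bar{i}b\bar{a}},\qquad
R_{i\bar{j}a\bar{b}}=R_{a\bar{j}i\bar{b}},\qquad
\sum_aR_{i\bar{j}a\bar{a}}=\delta_{ij}.
\end{equation}

\begin{definition}\label{E_dfn}
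We set
\[
R^0_{i\bar{j}a\bar{b}}:=\frac{\delta_{ij}\delta_{ab}+\delta_{ib}\delta_{aj}}{n+1},
\qquad
E:=\int_X|R-R^0|^2\Bigl(\frac{\omega}{2\pi}\Bigr)^n\geq 0,
\]
where $|\cdot|^2$ is the sum of the squared absolute values of the components
in a unitary frame.
\end{definition}

The equality $R=R^0$ says that the holomorphic sectional curvature is a positive
constant. It holds for the Fubini-Study metric on $\pr^n$, normalized as above.
The converse is the classical theorem of Hawley and Igusa.

\begin{thm}[{see \cite[Chapter IX, \S 7]{KN}}]\label{form_thm}
A complete, simply connected K\"ahler manifold of dimension $n$ with constant
positive holomorphic sectional curvature is holomorphically isometric to
$\pr^n$ with a multiple of the Fubini-Study metric.
\end{thm}

\subsection{Holomorphic tensors}\label{tensor_section}

The next lemma is a case of Bochner's vanishing principle (see
\cite[Chapter III, \S 1]{Kob} and \cite[Theorem 3.1]{DS}).

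\begin{lemma}\label{bochner_lem}
Let $m$, $l\in\Z_{\geq 0}$. If $F:=\Omega_X^{\otimes m}\otimes\sO_X(-lK_X)$ has
a nonzero holomorphic section, then $m\leq nl$.
\end{lemma}

\begin{proof}
Give $F$ the metric induced by $\omega$, and let $\Theta^F$ be its curvature.
By \eqref{sym_eq}, the contracted curvature $\sum_a\Theta(e_a,\bar{e}_a)$ is the
identity of $T_X$. The contracted curvature is therefore $-1$ on $\Omega_X$ and
$n$ on $\sO_X(-K_X)=\det T_X$. It is additive in tensor products, so
$\sum_a\Theta^F(e_a,\bar{e}_a)$ is multiplication by $nl-m$. Hence a holomorphic
section $\tau$ of $F$ satisfies
\begin{align*}
\sum_a(\partial\bar{\partial}|\tau|^2)(e_a,\bar{e}_a)
&=|\nabla\tau|^2-\sum_a\langle\Theta^F(e_a,\bar{e}_a)\tau,\tau\rangle\\
&\geq(m-nl)|\tau|^2.
\end{align*}
At a maximum point of $|\tau|^2$ the left-hand side is at most zero. If
$\tau\neq 0$, this gives $m\leq nl$.
\end{proof}

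\subsection{Chern numbers}\label{chern_section}

\begin{lemma}[{\cite{CO}}]\label{chern_lem}
If $n\geq 2$, then
\[
n(n-1)\int_X(c_1^2-2c_2)\,c_1^{n-2}=\frac{n(n-1)}{n+1}V-E.
\]
\end{lemma}

\begin{proof}
By Chern-Weil theory, the class $(2\pi)^2(c_1^2-2c_2)$ is represented by
\[
\Psi:=\sum_{i,j}\sqrt{-1}\,\Theta_{ij}\wedge\sqrt{-1}\,\Theta_{ji}.
\]
If two $(1,1)$-forms $\xi$, $\eta$ have coefficient matrices $P$, $Q$ in the
basis $\sqrt{-1}\,\theta^a\wedge\bar{\theta}^b$, then expanding the wedge
product gives
\[
n(n-1)\,\xi\wedge\eta\wedge\omega^{n-2}
=\bigl(\tr P\cdot\tr Q-\tr(PQ)\bigr)\,\omega^n.
\]
Applying this to each term of $\Psi$ and using \eqref{sym_eq}, we get
\[
n(n-1)\,\Psi\wedge\omega^{n-2}=(n-|R|^2)\,\omega^n.
\]
Again by \eqref{sym_eq}, $\langle R,R^0\rangle=2n/(n+1)=|R^0|^2$. Thus
$|R|^2=|R-R^0|^2+2n/(n+1)$, that is,
\[
n-|R|^2=\frac{n(n-1)}{n+1}-|R-R^0|^2.
\]
It remains to integrate over $X$ and divide by $(2\pi)^n$.
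\end{proof}

\section{The anti-canonical Hilbert function}\label{hilbert_section}

\subsection{Tensors from determinants}\label{det_section}

The next proposition does not involve the metric. It is a form of the Wronskian
construction in \cite[proof of Proposition 4.1]{DS}. The section $\Phi$ in its
proof is the Slater determinant, familiar from Berman's probabilistic approach
to K\"ahler-Einstein metrics (see \cite{Ber}).

\begin{proposition}\label{det_prop}
Let $L$ be a line bundle on $X$ with $N\geq 1$ linearly independent holomorphic
sections. Then there are pairwise distinct
$\alpha_1,\dots,\alpha_N\in\Z_{\geq 0}^n$ such that
\[
H^0(X,\Omega_X^{\otimes m}\otimes L^{\otimes N})\neq 0
\quad\text{for}\quad m=|\alpha_1|+\cdots+|\alpha_N|.
\]
\end{proposition}

\begin{proof}
Call the sections $s_1,\dots,s_N$, and consider the holomorphic section
\[
\Phi(x_1,\dots,x_N):=\det\bigl(s_i(x_j)\bigr)_{i,j}
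\]
of the line bundle $M:=L\boxtimes\cdots\boxtimes L$ on $X^N$. For $x\in X$, let
$m(x)$ be the vanishing order of $\Phi$ at the point $(x,\dots,x)$.

Choose coordinates $z$ centered at $x$ and a trivialization of $L$ near $x$, and
write $s_i=\sum_\alpha u_{i,\alpha}z^\alpha$. Let $z_{(j)}$ be the copy of $z$
on the $j$-th factor of $X^N$. By multilinearity,
\[
\Phi=\sum_{\alpha_1,\dots,\alpha_N}\det(u_{i,\alpha_j})_{i,j}\cdot
z_{(1)}^{\alpha_1}\cdots z_{(N)}^{\alpha_N}.
\]
The Taylor series of the $s_i$ are linearly independent by the identity theorem,
so one of these minors is nonzero. A minor with a repeated multi-index has two
equal columns and vanishes. Hence $m(x)$ is finite, and it is the sum of the
degrees of $N$ pairwise distinct multi-indices.

Put $m:=\min_{x\in X}m(x)$. All partial derivatives of $\Phi$ of order less than
$m$ vanish at every point of the diagonal $\Delta:=\{(x,\dots,x)\}\subset X^N$.
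Under a change of coordinates or of trivialization, the partial derivatives of
order $m$ transform as a tensor, up to terms containing derivatives of lower
order. These terms vanish on $\Delta$. So the derivatives of order $m$ define a
holomorphic section of
\[
(\Omega_{X^N}^{\otimes m}\otimes M)|_\Delta\simeq
(\Omega_X^{\oplus N})^{\otimes m}\otimes L^{\otimes N}
\simeq(\Omega_X^{\otimes m}\otimes L^{\otimes N})^{\oplus N^m},
\]
where we identify $\Delta$ with $X$. This section is nonzero at any $x$ with
$m(x)=m$, so one of its $N^m$ components is nonzero.
\end{proof}

\subsection{Comparison with the projective space}\label{bound_section}

\begin{thm}[{cf.\ \cite[Theorem 1.1]{LZ}}]\label{bound_thm}
For every $k\in\Z_{>0}$,
\[
h^0(X,-kK_X)\leq h^0(\pr^n,-kK_{\pr^n}).
\]
\end{thm}

\begin{proof}
Let $A:=\{\alpha\in\Z_{\geq 0}^n : |\alpha|\leq(n+1)k\}$ and $B:=\#A$.
Homogenizing identifies $A$ with the set of monomials of degree $(n+1)k$ in
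$n+1$ variables, so $B=h^0(\pr^n,-kK_{\pr^n})$. By symmetry, each variable has
mean exponent $k$ in these monomials. Therefore
\[
\sum_{\alpha\in A}|\alpha|=nkB.
\]

Suppose that $L:=\sO_X(-kK_X)$ has $N:=B+1$ linearly independent sections. Take
$\alpha_1,\dots,\alpha_N$ and $m$ from Proposition \ref{det_prop}. Some
$\alpha_j$ lies outside $A$, so its degree exceeds $(n+1)k$. The remaining $B$
multi-indices have total degree at least $nkB$, because $A$ consists of the $B$
multi-indices of lowest degree. Thus
\[
m>nkB+(n+1)k>nkN.
\]
This contradicts Lemma \ref{bochner_lem} with $l=kN$.
\end{proof}

\subsection{The third coefficient}\label{RR_section}

\begin{proposition}\label{RR_prop}
Assume that $n\geq 2$, and set $t:=k+1/2$. As $k\to\infty$,
\[
n!\,h^0(X,-kK_X)=V\Bigl(t^n-\frac{n(n-1)}{24(n+1)}\,t^{n-2}\Bigr)
+\frac{E}{24}\,t^{n-2}+O(t^{n-4}).
\]
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_n$ be the Chern roots of $T_X$. For $k\gg 0$ the higher
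cohomology of $\sO_X(-kK_X)$ vanishes by Serre's theorem, and the
Hirzebruch-Riemann-Roch formula \cite{Hir} reads
\[
h^0(X,-kK_X)=\int_Xe^{kc_1}\prod_i\frac{y_i}{1-e^{-y_i}}
=\int_Xe^{tc_1}\prod_i\frac{y_i/2}{\sinh(y_i/2)}.
\]
The last product equals $1-\frac{1}{24}\sum_iy_i^2$ up to terms of degree at
least four in the $y_i$, and $\sum_iy_i^2=c_1^2-2c_2$. Hence
\[
n!\,h^0(X,-kK_X)=Vt^n-\frac{n(n-1)}{24}\,t^{n-2}\int_X(c_1^2-2c_2)\,c_1^{n-2}
+O(t^{n-4}).
\]
Substituting Lemma \ref{chern_lem} gives the formula.
\end{proof}

\section{Proof of the Main Theorem}\label{proof_section}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The only Fano curve is $\pr^1$, so let $n\geq 2$. Apply Proposition
\ref{RR_prop} to $X$ and also to $\pr^n$ with the Fubini-Study metric, for which
the volume is $(n+1)^n$ and $R=R^0$. Subtracting the two expansions and using
Theorem \ref{bound_thm}, we obtain
\[
\bigl(V-(n+1)^n\bigr)\Bigl(t^n-\frac{n(n-1)}{24(n+1)}\,t^{n-2}\Bigr)
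+\frac{E}{24}\,t^{n-2}+O(t^{n-4})\leq 0.
\]
Dividing by $t^n$ and letting $k\to\infty$ gives $V\leq(n+1)^n$.

Suppose that $V=(n+1)^n$. Then the first term vanishes, and dividing by
$t^{n-2}$ instead gives $E\leq 0$. Hence $R=R^0$ everywhere. By Theorem
\ref{form_thm}, the universal cover of $X$ is $\pr^n$. The covering map
$q\colon\pr^n\to X$ is finite and $q^*K_X=K_{\pr^n}$, so
$(n+1)^n=\deg q\cdot V$. Thus $\deg q=1$ and $X\simeq\pr^n$. Conversely,
$\pr^n$ has volume $(n+1)^n$.
\end{proof}

\begin{remark}\label{metric_rmk}
In the case of equality, the proof also identifies $\omega$ with the
Fubini-Study metric. The Bando-Mabuchi uniqueness theorem is not needed for
this.
\end{remark}

\begin{remark}\label{exact_rmk}
The exact count in Theorem \ref{bound_thm} matters. For $\sO_X(-kK_X)$, the
estimate of \cite[\S 4]{DS} reads $n!\,h^0(X,-kK_X)\leq(n+1)^nt^n$. It agrees
with the Hilbert polynomial of $\pr^n$ in the first two coefficients only. For
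$V=(n+1)^n$ it would give $E\leq n(n-1)(n+1)^{n-1}$ rather than $E=0$.
\end{remark}

\end{document}
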